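\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{\Alph{hyp}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Var}{Var}

\title{Necessary and sufficient allometric constraints in an individual-based model structured in energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the branching model of Billiard, Brodu, Champagnat and Fritsch, in which metabolic, growth, birth and death rates are powers of the individual energy. For every metabolic coefficient $\alpha>0$, we determine exactly the parameters for which individuals die in finite time and species of all sizes can survive when the resource is abundant. When the birth and death coefficients both equal $\alpha-1$, we compute the mean number of offspring, and we prove that the survival threshold is an increasing and strictly convex function. This proves the characterization conjectured by these authors, except on a boundary where we show that it fails, and extends it to $\alpha>1$. We also decide when the mean number of offspring is infinite, which disproves their second conjecture.
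\end{abstract}

\section{Introduction}

An \textit{allometry} is a power law linking a biological rate to body size. The Metabolic Theory of Ecology \cite{peters,brown} relates the coefficients $\alpha,\gamma,\beta,\delta$ of the metabolic, growth, birth and death rates by
\begin{equation}\label{eq:mte}
\beta=\delta=\gamma-1=\alpha-1 .
\end{equation}
Billiard, Brodu, Champagnat and Fritsch \cite{BBCF} (see also the thesis \cite{brodu}) asked how much of \eqref{eq:mte} is forced, in a stochastic individual-based model, by two requirements. Every individual should die in finite time, and a species should be able to survive with enough resource, whatever its energy at birth.

For $\alpha\le1$, their main result \cite[Theorem 2]{BBCF} gives necessary conditions. Write $C_\alpha,C_\gamma,C_\beta,C_\delta$ for the prefactors of the four rates. Then $\gamma=\alpha$, $\delta=\alpha-1$, $C_\gamma>C_\alpha$, and either
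\[
\beta=\alpha-1,\quad C_\beta>C_\delta\qquad\text{(the $I_1$ case)},
\]
or
\[
\beta\ge\alpha-1+\frac{C_\delta}{C_\gamma-C_\alpha},\quad C_\delta\le C_\gamma-C_\alpha\qquad\text{(the $I_2$ case)}.
\]
For $\alpha>1$ their conditions are weaker, and leave the region $\delta<\alpha-1\le\beta\le\alpha$ undecided \cite[Theorem 3]{BBCF}. Sufficiency is obtained only in the part of the $I_1$ case where $C_\beta>(e-1)C_\delta$ and $C_\beta+C_\delta<C_\gamma-C_\alpha$. Simulations led them to two conjectures for $\alpha\le 1$. Conjecture 1 states that the $I_2$ condition is sufficient, and that the exact condition in the $I_1$ case is given by a convex increasing threshold function $\Xi$. Conjecture 2 states that the mean number of offspring is infinite in the $I_2$ case. We know of no later progress on these questions.

In this article, we obtain a necessary and sufficient condition for all $\alpha>0$, and we settle both conjectures. A time change removes $\alpha$ from the problem. An energy balance and some Lyapunov functions then handle everything but the $I_1$ case. In that case, the occupation density of an individual solves a differential-difference equation known from sieve theory, and we borrow its classical solution by a Laplace integral (see \cite{wheeler}). The longest step is the convexity of $\Xi$, for which we use a moment inequality of Borell \cite{borell}.

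In Section~\ref{sec:model}, we recall the model. We state our results in Section~\ref{sec:results} and discuss them in Section~\ref{sec:discussion}. Section~\ref{sec:proofs} contains the proofs, apart from some estimates on a power series, which are gathered in Appendix~\ref{app}.

\section{Description of the model}\label{sec:model}

\subsection{The allometric setting}\label{sec:setting}

We keep the notation of \cite{BBCF}. Let $\beta,\delta\in\mathbb R$ and $\alpha,\gamma,C_\alpha,C_\beta,C_\gamma,C_\delta>0$. Let $\phi$ be continuous and increasing on $\mathbb R_+$, with $\phi(0)=0$ and $\phi(+\infty)=1$. A species has an energy at birth $x_0>0$, and the amount of resource $R\ge0$ is fixed. The energy $(\xi_t)_{t\ge0}$ of an individual is a Piecewise Deterministic Markov Process \cite{davis} with three mechanisms.
\begin{itemize}
\item \textbf{Birth.} At rate $C_\beta\xi_t^\beta\ind_{\xi_t>x_0}$, the energy drops by $x_0$, and an offspring with energy $x_0$ starts an independent life.
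\item \textbf{Death.} The individual dies at rate $C_\delta\xi_t^\delta$.
\item \textbf{Energy loss and resource consumption.} Between jumps, $\dot\xi_t=\phi(R)C_\gamma\xi_t^\gamma-C_\alpha\xi_t^\alpha$.
\end{itemize}
The time of death is $T_d$, with $T_d=+\infty$ if the energy reaches $0$ or $+\infty$ first. The mean number of offspring of an individual starting from $\xi_0$ is $m_{x_0,R}(\xi_0)$. We set
\[
C_R:=\phi(R)C_\gamma-C_\alpha,\qquad C_*:=C_\gamma-C_\alpha ,
\]
so that $C_R$ increases to $C_*$ as $R\to+\infty$.

\subsection{Biological relevance and supercriticality}

\begin{hyp}\label{A}
For all $x_0,\xi_0>0$ and $R\ge0$, we have $T_d<+\infty$ almost surely.
\end{hyp}

\begin{hyp}\label{B}
For every $x_0>0$, we have $m_{x_0,R}(x_0)>1$ for all large enough $R$.
\end{hyp}

By \cite[Theorem 1]{BBCF}, Assumption~\ref{A} is equivalent to Assumptions 1 and 2 of that paper. When it holds, \cite[Proposition 3]{BBCF} shows that Assumption~\ref{B} is equivalent to their Assumption 3: for every $x_0$ and all large $R$, the population is defined at all times, and survives with positive probability from any initial state that can produce a birth.

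\medskip\noindent\textbf{Remark:} For $\alpha>1$ the flow may explode, but under Assumption~\ref{A} births still cannot accumulate in the population. Choose $\epsilon>0$ so small that the flow from $x_0$ is bounded on $[0,\epsilon]$ and that a newborn has on average less than one child before age $\epsilon$. Then a newborn has finitely many descendants through births at ages at most $\epsilon$. Every individual has finitely many children, so by induction on $k$, finitely many are born before time $k\epsilon$.

\section{Main results}\label{sec:results}

Let $\Gamma_\kappa$ be a Gamma variable with shape $\kappa>0$ and scale 1. For $B>0$, we define
\[
\Ein(t):=\int_0^t\frac{1-e^{-s}}{s}\dd s,\qquad
\Psi(B,\kappa):=B\int_0^{\infty}e^{B\Ein(t)}\,\frac{e^{-t}-\PP(\Gamma_\kappa>t)}{t}\,\dd t .
\]
For $\kappa\in\,]0,1[$ the integrand is positive, so $\Psi(\cdot,\kappa)$ increases from $0$ to $+\infty$. We define $\Xi(\kappa)$ by
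\begin{equation}\label{eq:Xi}
\Psi\big(\kappa\,\Xi(\kappa),\kappa\big)=1 .
\end{equation}

\subsection{Allometric constraints for every $\alpha>0$}

\begin{theorem}\label{th:main}
Let $\alpha>0$. Under the allometric setting of Section~\ref{sec:setting}, Assumptions~\ref{A} and~\ref{B} hold if and only if
\[
\gamma=\alpha,\qquad\delta=\alpha-1,\qquad C_\delta<C_\gamma-C_\alpha,
\]
and, with $\kappa_*:=C_\delta/(C_\gamma-C_\alpha)$,
\[
\big(\beta=\alpha-1\ \text{ and }\ C_\beta>\Xi(\kappa_*)\,C_\delta\big)\qquad\text{or}\qquad\beta\ge\alpha-1+\kappa_* .
\]
\end{theorem}

\begin{theorem}\label{th:Xi}
The function $\Xi$ is an analytic increasing bijection from $]0,1[$ to $]1,+\infty[$, and $\Xi''>0$. Moreover,
\[
\Xi(\kappa)=1+\frac{\pi^2}{12}\kappa^2+o(\kappa^2)\quad(\kappa\to0),\qquad
\Xi(\kappa)\sim\frac{\log\frac1{1-\kappa}}{\log\log\frac1{1-\kappa}}\quad(\kappa\to1).
\]
\end{theorem}

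\noindent\textbf{Remark:} Conjecture 1 of \cite{BBCF} allows $C_\delta=C_\gamma-C_\alpha$ in the $I_2$ case, and it is false for these parameters. Theorems~\ref{th:main} and~\ref{th:Xi} prove all the rest of it.

\subsection{The mean number of offspring}

\begin{theorem}\label{th:mean}
Let $\gamma=\alpha$, $\delta=\alpha-1$ and $C_R>0$, and set $\kappa:=C_\delta/C_R$. Let $x_0,\xi_0>0$.
\begin{itemize}
\item[\textbf{1.}] We have $m_{x_0,R}(\xi_0)=+\infty$ if and only if
\[
\alpha-1+\kappa\le\beta<\alpha\qquad\text{or}\qquad\big(\beta=\alpha\ \text{ and }\ C_\beta x_0+C_\delta\le C_R\big).
\]
\item[\textbf{2.}] If $\beta=\alpha-1$ and $B:=C_\beta/C_R$, then
\begin{equation}\label{eq:formula}
1-\frac1{m_{x_0,R}(x_0)}=\frac{\kappa\,(\Psi(B,\kappa)-1)}{B\,\E\big(e^{B\Ein(\Gamma_\kappa)}\big)} .
\end{equation}
\end{itemize}
\end{theorem}

\noindent\textbf{Remark:} If $C_R\le0$, an individual has at most $\xi_0/x_0$ offspring, so Conjecture 2 of \cite{BBCF} should be read for large $R$. Even then it fails, for all $\beta>\alpha$, and for $\beta=\alpha$ when $x_0$ is large. For $\alpha-1+\kappa_*<\beta<\alpha$, the mean is indeed infinite once $R$ is large.

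\section{Discussion}\label{sec:discussion}

The constraints depend on the four coefficients only through their differences. In this model, superlinear metabolism therefore allows nothing that sublinear metabolism forbids.

The condition $C_\delta<C_\gamma-C_\alpha$ has a simple meaning. An individual with energy $x$ gains energy at rate $C_Rx^\alpha$, while death destroys energy at mean rate $C_\delta x^{\delta+1}=C_\delta x^\alpha$. Births only move energy from parent to offspring, so no birth rate can make up for a nonpositive balance. When the balance is positive and \eqref{eq:mte} holds, too much of the surplus may still stay in a few very large individuals. The threshold $\Xi$ measures how much reproduction is needed to avoid this.

Finally, the $I_2$ case does occur. Assumptions~\ref{A} and~\ref{B} imply the predictions of \eqref{eq:mte} for growth and death, but not the prediction for births.

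\section{Construction of the reduced process and proofs}\label{sec:proofs}

\subsection{Construction of the reduced process}

Suppose that $\gamma=\alpha$ and $C_R>0$. We measure energy in units of $x_0$, and use the clock $\dd s=C_R\xi_t^\alpha\dd t/x_0$. The energy then grows at speed 1 and drops by 1 at each birth. The birth and death rates become
\[
\lambda(y)=By^{p-1}\ind_{y>1},\qquad\mu(y)=Dy^{q-1},
\]
where
\[
p:=\beta-\alpha+1,\qquad q:=\delta-\alpha+1,\qquad B:=\frac{C_\beta x_0^p}{C_R},\qquad D:=\frac{C_\delta x_0^q}{C_R}.
\]
When $q=0$ we write $\kappa$ for $D$, and $\kappa$ decreases to $\kappa_*$ as $R\to+\infty$.

Given a unit Poisson process $\Pi$, we construct this process from $y=\xi_0/x_0$ as
\[
X_s=y+s-\Pi\Big(\int_0^s\lambda(X_r)\dd r\Big),
\]
killed at rate $\mu(X_s)$, at a time $\tau$. There are at most $y+s$ jumps before time $s$. The time change preserves the sequence of jumps and their types. Hence $\PP(T_d<\infty)=\PP(\tau<\infty)$, and
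\[
m_{x_0,R}(\xi_0)=m(y):=\E\int_0^\tau\lambda(X_s)\dd s,\qquad\E\int_0^\tau\mu(X_s)\dd s\le1 .
\]
Let $\mathcal Lf(y):=f'(y)+\lambda(y)(f(y-1)-f(y))-\mu(y)f(y)$. If $f$ is piecewise $\mathcal C^1$ and Lipschitz on bounded sets, then, as $X_s\le y+s$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\E\big(f(X_t)\ind_{t<\tau}\big)=f(y)+\E\int_0^{t\wedge\tau}\mathcal Lf(X_s)\dd s .
\end{equation}
For $f,f_1,f_2\ge0$, we deduce the usual Lyapunov bound
\begin{equation}\label{eq:lyap}
\mathcal Lf\le f_2-f_1\quad\Longrightarrow\quad\E\int_0^\tau f_1(X_s)\dd s\le f(y)+\E\int_0^\tau f_2(X_s)\dd s .
\end{equation}

\begin{lemma}\label{lem:escape}
Suppose that $p<1$ and set $c=1$, or that $p=1$, $B<1$ and set $c=1-B$. There is $\epsilon>0$ such that, from any $y>0$, with positive probability $X_s=cs+O(s^{1-\epsilon})$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
The process reaches any higher level without jumping with positive probability. So we may assume that $y>1$ and $\rho\lambda(y)<1$ for some $\rho>1$. The event $\{\forall u\ge0,\ \Pi(u)\le\rho u\}$ has positive probability. As $\lambda$ is nonincreasing on $]1,+\infty[$, induction on the jumps gives $X_s\ge y+(1-\rho\lambda(y))s$ for all $s$ on this event. If $p<1$, the number of jumps before $s$ is then $O(s^{\max(p,1/2)})$. If $p=1$, it is $\Pi(Bs)=Bs+O(s^{2/3})$ almost surely.
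\end{proof}

\subsection{Sketch of the proof of Theorem~\ref{th:main}}\label{sec:sketch}

Theorem~\ref{th:main} is the combination of five points. From point \textbf{2} on, we assume $\gamma=\alpha$ and $C_*>0$. From point \textbf{3} on, we also assume $q=0$.
\begin{itemize}
\item[\textbf{1.}] Assumption~\ref{B} implies $\gamma=\alpha$ and $C_*>0$.
\item[\textbf{2.}] Assumptions~\ref{A} and~\ref{B} imply $q=0$, and $q=0$ implies Assumption~\ref{A}.
\item[\textbf{3.}] Assumption~\ref{B} fails if $\kappa_*\ge1$, if $p<0$, or if $0<p<\kappa_*$.
\item[\textbf{4.}] Assumption~\ref{B} holds if $\kappa_*<1$ and $p\ge\kappa_*$.
\item[\textbf{5.}] If $\kappa_*<1$ and $p=0$, Assumption~\ref{B} is equivalent to $C_\beta>\Xi(\kappa_*)C_\delta$.
\end{itemize}
Point \textbf{1}, the necessity in point \textbf{2} for $\alpha\le1$, and most of point \textbf{3} are due to \cite{BBCF}. We include short proofs. In point \textbf{2} we follow their distinction between $\beta\le\alpha$ and $\beta>\alpha$, and between low and high energies.

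\subsection{Proof of 1. and 2. in Section~\ref{sec:sketch}}

Unless $\gamma=\alpha$ and $C_*>0$, some $x_0$ satisfies $C_\gamma x_0^\gamma\le C_\alpha x_0^\alpha$. A newborn of this species never exceeds $x_0$, so $m_{x_0,R}(x_0)=0$ for every $R$. This proves \textbf{1}.

Let $q=0$. If $C_R>0$, then $\int_0^\infty\mu(X_s)\dd s\ge\int_0^\infty\kappa(y+s)^{-1}\dd s=+\infty$, so $\tau<+\infty$. If $C_R\le0$, there are at most $\xi_0/x_0$ births, and the death rate has an infinite integral along every maximal flow line. So Assumption~\ref{A} holds.

Let $q>0$. For $R=0$ and $\xi_0=x_0$, we have $\PP(T_d=\infty)=\exp(-C_\delta x_0^q/(qC_\alpha))>0$, so Assumption~\ref{A} fails.

Let $q<0$ and $p\le1$. Fix $R$ with $C_R>0$, and take $x_0$ small enough for Lemma~\ref{lem:escape} to apply. Then $\int_0^\infty\mu(X_s)\dd s<+\infty$ with positive probability, and Assumption~\ref{A} fails.

Finally, let $q<0$ and $p>1$. We show that $m(1)\to0$ as $x_0\to0$, uniformly in $C_R\in[C_*/2,C_*]$, which contradicts Assumption~\ref{B}. In this range $B\asymp x_0^p$ and $D\asymp x_0^q$. Set $y_1:=1+(2/B)^{1/(p-1)}$. For small $x_0$, we have $y_1\ge3$ and $\lambda\ge2$ on $[y_1-1,+\infty[$. Let $N(I):=\E\int_0^\tau(\lambda\ind_I)(X_s)\dd s$. First,
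\[
N(]1,2])\le\sup_{]1,2]}\lambda/\mu=2^{p-q}B/D\longrightarrow0 .
\]
Next, $f(y)=\exp(\frac12\int_1^y\mu)$ satisfies $\mathcal Lf\le-\mu f/2$, and $f\ge\exp(2^{q-2}D)$ on $[2,+\infty[$. By \eqref{eq:lyap},
\[
N(]2,y_1])\le2\exp(-2^{q-2}D)\,y_1^{p-q}B/D\longrightarrow0 .
\]
Lastly, $f(y)=(y-y_1+1)_+$ satisfies
\[
\mathcal Lf\le\ind_{y>y_1-1}-\lambda\ind_{y>y_1}\le\tfrac12\lambda\ind_{]y_1-1,y_1]}-\tfrac12\lambda\ind_{y>y_1}.
\]
Hence $N(]y_1,\infty[)\le N(]2,y_1])$, which ends the proof of \textbf{2}.

\subsection{Proof of 3. and 4. in Section~\ref{sec:sketch}}

From now on $q=0$. For $f(y)=y$ we have $\mathcal Lf=1-\kappa-\lambda$. Starting from $y=1$, \eqref{eq:dynkin} becomes the energy balance
\begin{equation}\label{eq:balance}
\E\int_0^{t\wedge\tau}\lambda(X_s)\dd s+\E(X_t\ind_{t<\tau})=1+(1-\kappa)\E(t\wedge\tau).
\end{equation}

\begin{proof}[Proof of \textbf{3}]
If $\kappa_*\ge1$, then $\kappa\ge1$ and \eqref{eq:balance} gives $m(1)\le1$. If $p\le0$, then
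\begin{equation}\label{eq:pneg}
m(y)\le\sup\lambda/\mu=C_\beta x_0^p/C_\delta ,
\end{equation}
which for $p<0$ is less than 1 when $x_0$ is large. If $0<p<\kappa$, then $f(y)=\max(y,1)^p$ satisfies $\mathcal Lf\le-(\kappa-p)\lambda/B$, so
\begin{equation}\label{eq:psmall}
m(y)\le\frac{B\max(y,1)^p}{\kappa-p}.
\end{equation}
For $0<p<\kappa_*$, this gives $m(1)\le C_\beta x_0^p/(C_\delta-pC_*)$, which is less than 1 when $x_0$ is small.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{th:mean}]
Suppose that $\kappa\le p<1$, or that $p=1$ and $B+\kappa\le1$. We have
\[
m(y)=\E\int_0^\infty\lambda(X_s)\exp\Big(-\int_0^s\frac{\kappa}{X_r}\dd r\Big)\dd s .
\]
On the event of Lemma~\ref{lem:escape}, the integrand is of order $s^{p-1-\kappa/c}$, and $\kappa/c\le p$. So $m(y)=+\infty$.

If $p<\kappa$, the mean is finite by \eqref{eq:pneg} and \eqref{eq:psmall}. There remain the case $p>1$, and the case $p=1$ with $B+\kappa>1$. Take $k>1$, with $k(1-B)<\kappa$ if $p=1$. For $f(y)=y^k$,
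\[
\mathcal Lf(y)=y^{k-1}\big(k-\kappa-k\lambda(y)(1+o(1))\big)\qquad(y\to+\infty).
\]
Thus $\mathcal Lf+\lambda$ is negative for large $y$. It is bounded above on bounded sets, so it is at most a constant times $\mu$. By \eqref{eq:lyap}, $m(y)<+\infty$.
\end{proof}

\begin{proof}[Proof of \textbf{4}]
Let $p\ge1$, and take $R$ so large that $\kappa<1$. We may assume $m(1)<+\infty$. Since $\lambda/B+\mu/\kappa\ge1$, we get $\E\tau\le m(1)/B+1/\kappa<+\infty$. Hence $\E(X_t\ind_{t<\tau})\le(1+t)\PP(\tau>t)\to0$, and \eqref{eq:balance} gives $m(1)=1+(1-\kappa)\E\tau>1$.

Let $\kappa_*\le p<1$. The probability of at least $k$ births is the integral, over the first $k$ birth times, of a density that is continuous in $(B,\kappa)$. By Fatou's lemma, $m(1)$ is lower semicontinuous in $(B,\kappa)$. As $R\to+\infty$, this pair tends to $(C_\beta x_0^p/C_*,\kappa_*)$, where $m(1)=+\infty$ by the previous proof. So $m_{x_0,R}(x_0)\to+\infty$.
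\end{proof}

\subsection{Proof of 5. in Section~\ref{sec:sketch}}\label{sec:I1}

\begin{proof}[Proof of the second part of Theorem~\ref{th:mean}]
Here $p=q=0$ and $X_0=1$. The measure $\E\int_0^\tau\ind_{X_s\in\dd y}\dd s$ has a density, which we write $yv(y)$. Then $v$ is integrable and $m(1)=B\int_1^\infty v$. One linear piece of the path starts from 1, and on average $Bv(x+1)\dd x$ pieces start in $\dd x$ after a birth. A piece starting from $x$ reaches $y>\max(x,1)$ with probability $x^\kappa\max(x,1)^By^{-B-\kappa}$. Therefore
\[
v(y)=y^{-1-B-\kappa}\Big(1+B\int_0^yx^\kappa\max(x,1)^Bv(x+1)\dd x\Big),\qquad y>1 .
\]
The linear part of the right-hand side has norm at most $B/(B+\kappa)<1$ on $L^1(]1,\infty[)$. So $v$ is the only integrable solution of
\begin{equation}\label{eq:dde}
(yv(y))'=-(B+\kappa)v(y)+Bv(y+1),\qquad v(1+)=1+B\int_0^1x^\kappa v(1+x)\dd x .
\end{equation}
As in \cite{wheeler}, we consider
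\[
V(y):=\int_0^\infty e^{-yt}t^\kappa e^{B\Ein(t)}\dd t,\qquad I:=\int_1^\infty V=\Gamma(\kappa)\,\E\big(e^{B\Ein(\Gamma_\kappa)}\big).
\]
The logarithmic derivative of $t^\kappa e^{B\Ein(t)}$ is $(\kappa+B-Be^{-t})/t$. An integration by parts then shows that $V$ solves the first equation of \eqref{eq:dde}. Integrating that equation gives $V(1)=\kappa I+B\int_1^2V$. Hence $v=V/\mathcal N$ and $m(1)=BI/\mathcal N$, with
\begin{equation}\label{eq:norm}
\mathcal N:=\kappa I+B\int_0^1(1-x^\kappa)V(1+x)\dd x>0 .
\end{equation}
Write $Q(t)=\PP(\Gamma_\kappa>t)$. Two more integrations by parts give
\[
\int_0^\infty\min(x,1)^\kappa e^{-xt}\dd x=\frac{\kappa\Gamma(\kappa)(1-Q(t))}{t^{\kappa+1}},\qquad
\frac I{\Gamma(\kappa)}=1+B\int_0^\infty e^{B\Ein(t)}\frac{1-e^{-t}}tQ(t)\dd t .
\]
As $e^{-t}(1-Q)-(1-e^{-t})Q=e^{-t}-Q$, we obtain
\[
BI-\mathcal N=B\int_0^\infty\min(x,1)^\kappa V(1+x)\dd x-\kappa I=\kappa\Gamma(\kappa)\big(\Psi(B,\kappa)-1\big).
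\]
Dividing by $BI$ gives \eqref{eq:formula}.
\end{proof}

For $\kappa<1$, since $B/\kappa=C_\beta/C_\delta$, it follows that
\begin{equation}\label{eq:criterion}
m(1)>1\iff C_\beta/C_\delta>\Xi(\kappa).
\end{equation}
We will often use the following standard fact, referred to as (LR). If the ratio of two probability densities is nondecreasing, then every nondecreasing function has a mean under the numerator at least as large as under the denominator.

\begin{lemma}\label{lem:mono}
The function $\Xi$ is analytic, strictly increasing and larger than 1.
\end{lemma}

\begin{proof}
Analyticity follows from the implicit function theorem. Let $S$ have a density proportional to $t^{\kappa-1}e^{-t+B\Ein(t)}$, and let $\mathcal E$ be an independent unit exponential variable. Then $\mathcal E/S$ has density $V(1+x)/I$, so \eqref{eq:norm} reads
\[
\frac1{m(1)}=\frac\kappa B+\E\big(1-(\mathcal E/S)^\kappa\big)_+ .
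\]
This shows that $\Xi>1$. By (LR), $S$ increases stochastically with $\kappa$ and with $B$. So $m(1)$ is strictly decreasing in $\kappa$ when $B/\kappa$ is fixed, and we conclude with \eqref{eq:criterion}.
\end{proof}

As $\kappa$ decreases to $\kappa_*$ when $R\to+\infty$, point \textbf{5} follows from \eqref{eq:criterion} and Lemma~\ref{lem:mono}. This completes the proof of Theorem~\ref{th:main}.

\subsection{Proof of Theorem~\ref{th:Xi}}\label{sec:convex}

We prove here that $\Xi''>0$. The asymptotics, which also give the range of $\Xi$, are obtained in Appendix~\ref{app:asymp}. Decimal constants are rounded in the direction that preserves the inequalities.

\subsubsection{Preliminary results}

For $\kappa\in\,]0,1[$, set $G:=1/(1-\kappa)$ and $H:=\kappa G=G-1$. We expand $\Psi(B,\kappa)=\sum_{n\ge0}a_n(\kappa)B^{n+1}$, where
\[
a_n(\kappa):=\int_0^\infty f_n(t)\big(e^{-t}-\PP(\Gamma_\kappa>t)\big)\dd t,\qquad f_n(t):=\frac{\Ein(t)^n}{n!\,t}.
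\]
We also write
\[
b_n:=Ga_n,\qquad\theta_n:=b_n'/b_n,\qquad g_n:=-a_n'/a_n=G-\theta_n>0 .
\]
Fix $\kappa$ and $B=\kappa\Xi(\kappa)$. By \eqref{eq:Xi}, the weights $\omega_n:=a_nB^{n+1}$ sum to 1. Set
\[
\omega_+:=1-\omega_0,\quad M:=\sum_{n\ge0}(n+1)\omega_n,\quad M_2:=\sum_{n\ge0}n(n+1)\omega_n,\quad\bar n:=\frac{M-1}{\omega_+},\quad A:=\frac{M_2}{M-1}.
\]
The next proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:coef}
Let $n,k\ge1$.
\begin{itemize}
\item[(a)] The ratio $b_1/b_0$ is nondecreasing in $\kappa$, and $0.7512<\frac58\zeta(3)=b_1(1-)\le b_1\le\pi^2/12$.
\item[(b)] We have $a_n''/a_n\le g_n/4$ and $-1/8\le\theta_n\le n/4$. If $\kappa\ge3/5$, then $\theta_n\le n/5$.
\item[(c)] We have $a_{n+1}\le0.46\,a_n$. If $\kappa\ge3/5$, then $a_1a_{n+k}\le0.46\,a_na_k$.
\item[(d)] If $\kappa\ge3/5$, then $A\le\bar n+4-3/\bar n$.
\end{itemize}
\end{prop}

\noindent\textbf{The coefficient $a_0$.} With $\psi$ the digamma function,
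\[
a_0=\E\log\Gamma_1-\E\log\Gamma_\kappa=\psi(1)-\psi(\kappa),\qquad b_0=\sum_{k\ge0}\frac1{(k+1)(k+\kappa)} .
\]
Each term of $b_0$ is increasing and concave in $1/\kappa=1+1/H$, and the first one equals $1/\kappa$. Hence
\begin{equation}\label{eq:b0}
\zeta(2)+1/H\le b_0\le\zeta(2)+\zeta(3)/H .
\end{equation}
The function $\kappa b_0$ is concave and increases from 1 to $\zeta(2)$. So $\varepsilon:=(\kappa b_0)'/(\kappa b_0)=1/\kappa+G-g_0$ is decreasing, and
\[
\varepsilon(0)=1,\qquad\varepsilon(3/5)=0.392\ldots,\qquad\varepsilon(5/6)=0.3106\ldots,\qquad\varepsilon(1)=0.269\ldots
\]
Set $h:=\kappa a_0=(1-\kappa)\kappa b_0$, $h_1:=-h'/h$ and $h_2:=-h''/h$. Then
\begin{equation}\label{eq:h}
h_1=G-\varepsilon\ge0,\qquad h_2\ge2G\varepsilon .
\end{equation}

\noindent\textbf{Bounds on $\bar n$ and $A$.}

\begin{lemma}\label{lem:L}
Let $L:=1+0.46H$ if $\kappa<3/5$, and $L:=1.125+0.3H$ if $\kappa\ge3/5$. Then $\bar n\le L$ and $A\le2L$. Moreover:
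\begin{itemize}
\item if $\kappa<3/5$, then $\omega_+\le0.843\,L\kappa^2\omega_0$;
\item if $\kappa\ge3/5$, then $z:=0.46B\omega_+/\omega_1$ satisfies $\bar n\le1+z\le L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vartheta:=0.46B$, so that $\omega_{n+1}\le\vartheta\omega_n$ for $n\ge1$.

Suppose that $\kappa<3/5$. The value of $\kappa b_0$ at $3/5$ is $1.445\ldots$, so $\kappa b_0\ge1+0.74\kappa$ by concavity. From $\omega_0+\omega_1\le1$ and $\Xi\ge1$, we get
\[
1/\Xi\ge(1-\kappa)(1+0.74\kappa+0.75\kappa^2)\ge1-0.54\kappa .
\]
This means that $\vartheta\le1-1/L$. Summing $\omega_{n+1}\le\vartheta\omega_n$ with the weights $1$, $n$ and $n(n+1)$ gives $\omega_+\le L\omega_1$, $\bar n\le L$ and $A\le2L$. Finally,
\[
\frac{\omega_1}{\kappa^2\omega_0}=\frac{b_1\Xi}{\kappa b_0}\le\frac{\pi^2/12}{(1-0.54\kappa)(1+0.74\kappa)}\le0.843 .
\]

Suppose that $\kappa\ge3/5$. Summing $\omega_1\omega_{n+k}\le\vartheta\omega_n\omega_k$ over $n,k\ge1$, with the weights $1$ and $n$, gives $\bar n\le1+z$ and $A\le2(1+z)$. From $\omega_+\le\omega_1+\vartheta\omega_+$ we get $\vartheta\ge z/(1+z)$. With \eqref{eq:b0},
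\[
G=G\omega_0+G\omega_+=\vartheta\Big(\frac{b_0}{0.46}+\frac{b_1z}{0.46^2}\Big)\ge\frac z{1+z}\Big(3.575+\frac{2.17}H+3.55z\Big).
\]
The right-hand side increases with $z$. At $z=L-1$, it exceeds $G$ by at least
\[
\big(0.0195H^2-0.0863H+0.028+0.271/H\big)/L .
\]
This is positive, because the quadratic part is at least $-0.0675$ for $H\le4$, at least $-0.006$ for $4\le H\le4.5$, and positive afterwards. So $z\le L-1$.
\end{proof}

\noindent\textbf{The second derivative.} Let $w:=\Xi'/\Xi\ge0$ and $\nu:=w+1/\kappa$. Differentiating \eqref{eq:Xi} once gives
\begin{equation}\label{eq:first}
\sum_{n\ge0}\omega_n\big((n+1)\nu-g_n\big)=0 .
\end{equation}
Differentiating twice gives $M\,\Xi''/\Xi=-\mathcal D$, where
\begin{equation}\label{eq:D}
\mathcal D:=\sum_{n\ge0}\omega_n\Big(n(n+1)\nu^2+2(n+1)\frac w\kappa-2(n+1)\nu g_n+\frac{a_n''}{a_n}\Big).
\end{equation}
We must show that $\mathcal D<0$.

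\subsubsection{Convexity for $\kappa\le9/11$}

We subtract $4w$ times \eqref{eq:first} from \eqref{eq:D}, and write the result as $\mathcal D=\sum\omega_n\Delta_n$. Since $\omega_0=\Xi h$,
\[
\Delta_0=-2wh_1-h_2-4w(w-h_1)\le h_1^2/4-h_2 .
\]
Let $W:=\kappa w$. Set $\eta:=\kappa$ if $\kappa<3/5$, and $\eta:=2/3$ if $3/5\le\kappa\le9/11$. For $n\ge1$, Proposition~\ref{prop:coef}(b) gives $\kappa g_n\ge H-\eta n/4$, and then
\[
\kappa^2\Delta_n\le n(n+1)(1+W)^2-2(n+1)W(1+2W)-\big(2(n-1)W+2n+2\big)\Big(H-\frac{\eta n}4\Big)+\frac{\kappa H}4 .
\]
We write the right-hand side as $c_2n(n+1)+c_1n+c_0$, where $c_2>0$. By Lemma~\ref{lem:L},
\[
\kappa^2\sum_{n\ge1}\omega_n\Delta_n\le\omega_+\big(\bar n(2Lc_2+c_1)+c_0\big)\le\omega_+\max\big(c_0,\ 2L^2c_2+Lc_1+c_0\big).
\]
With $x:=L-1\le1.475$, we have $c_0=-4W^2+2(H-1)W-(2-\kappa/4)H$ and
\[
2L^2c_2+Lc_1+c_0=-2(3-x^2)W^2+x\big((4+\eta)L+2-2H\big)W+(2+\eta)L^2-\Big(2L+2-\frac\kappa4\Big)H .
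\]
Maximizing over $W\ge0$, we obtain
\begin{equation}\label{eq:key}
\kappa^2\mathcal D\le\kappa^2\omega_0\big(h_1^2/4-h_2\big)+\omega_+\max(K_0,K_1),
\end{equation}
where
\begin{align*}
K_0&:=\tfrac14(H-1)_+^2-(2-\kappa/4)H,\\
K_1&:=(2+\eta)L^2-\Big(2L+2-\frac\kappa4\Big)H+\frac{x^2\big((4+\eta)L+2-2H\big)^2}{8(3-x^2)} .
\end{align*}

\noindent\textbf{Case 1: $\kappa<3/5$, that is $H<1.5$.} Here $K_0\le0$. We have $\kappa(L^2+H/4)\le H+0.2H^2$, and $(4+\kappa)L+2-2H=6+0.3H+0.54\kappa\le6.774$, and $x\le0.69$. Hence $K_1\le2-1.16H+0.185H^2$, and this bound is positive. By Lemma~\ref{lem:L},
\[
\frac{\omega_+\max(K_0,K_1)}{\kappa^2\omega_0}\le0.843(1+0.46H)(2-1.16H+0.185H^2)\le1.69-0.2H-0.18H^2 .
\]
The function $-h''=2\sum_{k\ge1}k(k+\kappa)^{-3}$ is convex, and $h$ is concave. We bound both by their tangents at $1/2$, where
\[
h=\log2,\qquad h'=2\log2-\frac{\pi^2}4,\qquad h''=7\zeta(3)-\pi^2,\qquad h'''=42\zeta(3)-\frac{\pi^4}2 .
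\]
In terms of $H$, this gives
\[
h_2\ge\frac{2.346+0.564H}{1.234+0.153H}\ge1.9+0.18H ,
\]
where, by concavity, the last inequality need only be checked at $H=0$ and $H=1.5$. Also $h_1\le H+0.61$ by \eqref{eq:h}. So $h_2-h_1^2/4\ge1.8-0.13H-0.25H^2$, and \eqref{eq:key} gives
\[
\mathcal D/\omega_0\le-0.11-0.07H+0.07H^2<0 .
\]

\noindent\textbf{Case 2: $3/5\le\kappa\le9/11$, that is $1.5\le H\le4.5$.} We claim that
\begin{equation}\label{eq:claim}
\max(K_0,K_1)<-1.6(H-1.5).
\end{equation}
We use $\kappa/4\le0.21$. The bound $K_0\le(H-1)^2/4-1.79H$ is convex in $H$, and satisfies the claim at both endpoints. For $K_1$, substituting $H=(x-0.125)/0.3$ with $x\in[0.575,1.475]$ gives
\[
\frac{K_1+1.6(H-1.5)}{x^2}\le\frac{(7.5-2x)^2}{8(3-x^2)}-\Big(4+\frac{1.13}x-\frac{1.18}{x^2}\Big).
\]
The first term is convex, and at $x=0.575,\ 1,\ 1.475$ it is less than $1.9,\ 1.9,\ 3.2$. The term in parentheses is increasing, and at $x=0.575,\ 1$ it exceeds $2.3,\ 3.9$. This proves \eqref{eq:claim}.

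By \eqref{eq:h} and $\varepsilon\ge0.31$,
\[
h_1^2/4-h_2\le\tfrac14(H+0.69)^2-0.62(H+1)\le\tfrac14H(H-1.5).
\]
Finally, $r:=\omega_+/\omega_0$ satisfies $r(1+r)\ge\omega_1/\omega_0^2=Gb_1/b_0^2\ge0.277\kappa^2H$. If we had $r\le\kappa^2H/6.4$, then $r(1+r)\le0.267\kappa^2H$. So $r>\kappa^2H/6.4$, and \eqref{eq:key} gives
\[
\kappa^2\mathcal D<(H-1.5)\,\omega_0\,\big(\kappa^2H/4-1.6r\big)\le0 .
\]

\subsubsection{Convexity for $\kappa\ge9/11$}

Here $H\ge4.5$ and $G\ge5.5$. We first express our bounds in terms of $M$.

We have $z=C\omega_+/\omega_0$ with $C:=0.46\,b_0/b_1$. By Proposition~\ref{prop:coef}(a) and \eqref{eq:b0}, $1\le C\le1.008+0.737/H$. So $\omega_+\le z/(1+z)$, and Lemma~\ref{lem:L} gives
\begin{equation}\label{eq:MG}
M=1+\omega_+\bar n\le1+z\le0.3G+0.825 .
\end{equation}
Also $(C-1)\omega_+\le1/8$: this is clear for $H\ge7$, and $\omega_+\le0.69$ for $H\le7$. Therefore $\omega_0\bar n\le\omega_0(1+z)=1+(C-1)\omega_+\le9/8$. Since $\bar n=\omega_0\bar n+M-1$, we obtain
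\[
\bar n\le M+\frac18,\qquad\omega_0=1-\frac{M-1}{\bar n}\le\frac9{8M+1}.
\]
The bound in Proposition~\ref{prop:coef}(d) is concave and increasing in $\bar n$, and $(1-1/M)(1+3/M^2)\le1$. Hence
\[
\frac{M_2}M=\Big(1-\frac1M\Big)A\le M+\frac{25}8-\frac7M+\frac3{M^2}\le\ell,\qquad
\ell:=\begin{cases}2M-13/8&\text{if }M\le5/2,\\ 7M/4-1&\text{if }M\ge5/2.\end{cases}
\]
The last inequality amounts to $(M-2)^2(4M-3)\ge0$ in the first case. In the second case it amounts to $6M^3-33M^2+56M-24\ge0$, and all the derivatives of this cubic, of order 0 to 3, are positive at $5/2$.

We have $g_0-G=1/\kappa-\varepsilon\in[0,1]$. By \eqref{eq:first}, Proposition~\ref{prop:coef}(b) and \eqref{eq:MG},
\[
M\nu=\sum_{n\ge0}\omega_ng_n\ge G-\frac{M-1}5\ge2M,
\]
so $\nu\ge2$. The function $-a_0'=\psi'$ is log-convex, so $a_0''/|a_0'|$ is decreasing. Its value at $4/5$ is $1.92\ldots$, whence $a_0''/a_0\le2g_0\le\nu g_0$. For $n\ge1$, we have $a_n''/a_n\le\nu g_n/8$. We insert these bounds in \eqref{eq:D}, together with $2w/\kappa\le\nu^2/2$ and $M_2\le\ell M$:
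\begin{align}
\frac{\mathcal D}\nu&\le\omega_0g_0\Big(\ell-\frac12\Big)-\sum_{n\ge1}\omega_ng_n\Big(2n+\frac{11}8-\ell\Big)\notag\\
&\le-G\Big(2M-\ell-\frac58-\frac78\omega_0\Big)+\omega_0\Big(\ell-\frac12\Big)_++\sum_{n\ge1}\omega_n\theta_n\Big(2n+\frac{11}8-\ell\Big).\label{eq:high}
\end{align}

\noindent\textbf{Case 1: $M\le5/2$.} Then $\ell\le27/8$, so we can use $\theta_n\le n/5$ in every term. The last sum is at most
\[
\tfrac15\big(2\ell M-(\ell+\tfrac58)(M-1)\big)=\tfrac1{20}(8M^2-M-4).
\]
With $(\ell-\frac12)_+\le\frac{23}{12}(M-1)$ and $G\ge11/2$, we get
\[
\frac{\mathcal D}\nu\le-\frac{11}2+\frac{693+276(M-1)}{16(8M+1)}+\frac{8M^2-M-4}{20}.
\]
This function of $M$ is convex. It is less than $-0.5$ at $M=1$ and less than $-0.03$ at $M=5/2$.

\medskip\noindent\textbf{Case 2: $M\ge5/2$.} Then $\ell\ge27/8$ and $\omega_0\le3/7$. The factor of $-G$ in \eqref{eq:high} is at least $M/4$, and $G\ge(M-0.85)/0.3$ by \eqref{eq:MG}. By Proposition~\ref{prop:coef}(b),
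\[
\theta_n\big(2n+\tfrac{11}8-\ell\big)\le\tfrac25n(n-1)+\tfrac18\big(\ell-\tfrac{27}8\big).
\]
Therefore
\begin{align*}
\frac{\mathcal D}\nu&\le-\frac{M(M-0.85)}{1.2}+\frac37\Big(\ell-\frac12\Big)+\frac25\big(\ell M-2M+2\big)+\frac18\Big(\ell-\frac{27}8\Big)\\
&\le-\tfrac2{15}M^2+0.478M-0.389 .
\end{align*}
This is negative at $M=5/2$ and decreasing afterwards.

\medskip In all cases $\mathcal D<0$, so $\Xi''>0$ on $]0,1[$.\qed

\appendix
\section{Additional content for Section~\ref{sec:convex}}\label{app}

Below, $U,U'$ are uniform on $[0,1]$ and $\mathcal E$ is a unit exponential variable. They are independent of each other and of the Gamma variables. The product $UU'$ has density $\log(1/s)$ on $]0,1[$, and $\Ein(t)/t=\E e^{-tUU'}$.

\subsection{Proof of (a) and (b) in Proposition~\ref{prop:coef}}\label{app:ab}

Set $\chi(t):=1-e^t\PP(\Gamma_\kappa>t)$, so that $a_n=\int_0^\infty f_n(t)e^{-t}\chi(t)\dd t$. We use two representations of $\chi$. First, the Laplace transform of $e^{-t}\chi(t)$ is $\int_\kappa^1(1+s)^{-k}s^{-1}\log(1+s)\dd k$. Hence
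\begin{equation}\label{eq:rep}
a_n(\kappa)=\int_\kappa^1F_n(k)\dd k,\qquad F_n(k):=\E f_n(\Gamma_k+U\mathcal E).
\end{equation}
Second, by a classical formula for the incomplete Gamma function \cite[8.6.4]{dlmf},
\[
\chi(t)=\frac{\sin\pi\kappa}\pi\int_0^\infty(1-e^{-tx})\frac{x^{-\kappa}}{1+x}\dd x .
\]
So $j(t):=t\chi'(t)/\chi(t)$ is the mean of the decreasing function $s/(e^s-1)$ under the density proportional to $(1-e^{-s})s^{-\kappa}/(t+s)$. By (LR),
\begin{equation}\label{eq:j}
j\text{ is positive, nonincreasing in $t$ and nondecreasing in $\kappa$.}
\end{equation}
In particular $\partial_\kappa\log\chi(t)$ is nondecreasing in $t$.

Consider the probability density proportional to $f_ne^{-t}\chi$. Under it, the mean of $\Ein$ is $(n+1)a_{n+1}/a_n$. By (LR),
\begin{equation}\label{eq:ratio}
\rho_n:=a_{n+1}/a_n\text{ is nondecreasing in $\kappa$, for every }n\ge0 .
\end{equation}

\noindent\textbf{Upper bounds on $\theta_n$.} Under the same density, the mean of $\partial_\kappa\log(G\chi)$ is $\theta_n$. Let $n\ge1$. Since $f_n/t^{n-1}$ is decreasing, (LR) gives $\theta_n\le\theta_n^*$, where $\theta_n^*$ is the logarithmic derivative of
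\[
b_n^*:=\frac G{(n-1)!}\int_0^\infty t^{n-1}e^{-t}\chi(t)\dd t=\frac{1-P_n(\kappa)}{1-\kappa},\qquad P_n(\kappa):=\frac{\kappa(\kappa+1)\cdots(\kappa+n-1)}{n!}.
\]
We have $b^*_{n+1}=b_n^*+P_n/(n+1)$. As $P_n$ is convex and $P_n(1)=1$, we also have $P_n'\le b_n^*$. So $\theta^*_{n+1}\le\theta_n^*+1/(n+1)$. The first values are
\[
\theta_1^*=0,\quad\theta_2^*=\frac1{2+\kappa},\quad\theta_3^*=\frac{4+2\kappa}{6+4\kappa+\kappa^2},\quad\theta_4^*=\frac{18+14\kappa+3\kappa^2}{24+18\kappa+7\kappa^2+\kappa^3}\le\frac45 .
\]
This gives $\theta_n\le n/4$, and $\theta_n\le n/5$ for $\kappa\ge3/5$.

It also shows that $b_1$ is nonincreasing. Let $\Lambda(s):=\log(1+s)/(s(1+s))$ be the Laplace transform of $\Gamma_1+U\mathcal E$. The extreme values of $b_1$ are the classical integrals
\[
b_1(0+)=\int_0^1\frac{\log(1/s)}{1+s}\dd s=\frac{\pi^2}{12},\qquad b_1(1-)=F_1(1)=\int_0^1\Lambda(s)\log(1/s)\dd s=\frac58\zeta(3).
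\]
With \eqref{eq:ratio}, this proves (a).

\medskip\noindent\textbf{The other bounds in (b).} The function $\Ein(t)/t$ is log-convex, with logarithmic derivative $-1/4$ at $0$. So $f_n(t+s)\ge e^{-s/4}f_n(t)$ for $n\ge1$. By additivity of Gamma variables, $F_n(\kappa+k)\ge e^{-lk}F_n(\kappa)$, where $l:=\log(5/4)<1/4$. By \eqref{eq:rep}, we get $a_n''=-F_n'\le l|a_n'|$ and
\[
g_n\le\frac l{1-e^{-l/G}}\le G+\frac l2+\frac{l^2}{12}\le G+\frac18 .
\]
This ends the proof of (b).

\subsection{A log-concavity property}

We change variables by $y=\Ein(t)$, and define $\Phi$ by $e^{-\Phi(y)}=y\chi(t)/(e^t-1)$. Then
\begin{equation}\label{eq:moments}
n!\,a_n=\int_0^\infty y^{n-1}e^{-\Phi(y)}\dd y .
\end{equation}

\begin{lemma}\label{lem:Phi}
If $\kappa\ge3/5$, then $\Phi'(y)/y$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $u:=1-e^{-t}$, $v:=t/(e^t-1)$ and $\sigma:=u/y$. Then $t/u=t+v$, $t\partial_t\log u=v$ and $t\partial_t\log y=\sigma$. We find $\Phi'=t/u^2-j/u-1/y$. As $j'\le0$,
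\[
uy\;t\partial_t\big(\Phi'/y\big)\ge\Theta:=(t+v)(1-2v-\sigma)+j(v+\sigma)+2\sigma^2 .
\]
We show that $\Theta\ge0$.

For $t\ge4$, we have $2v<0.15$ and $\sigma\le1/\log4<0.73$, so this is clear. For $1.8\le t\le4$, we drop $j$ and minimize over $\sigma$, which gives $\Theta\ge(t+v)(8-t-17v)/8$. The last factor is concave, and positive at both endpoints.

Let now $t\le1.8$, and $s:=t/2\le0.9$. We first bound $j$. We have $\Gamma(\kappa)(1-\chi)=\E(t+\mathcal E)^{\kappa-1}$. Using $1+x\le e^x$,
\[
J:=\Gamma(\kappa)\chi'(t)=(1-\kappa)\E(t+\mathcal E)^{\kappa-2}\ge\frac{(1-\kappa)t^{\kappa-1}}{t+2-\kappa},\qquad j=\frac{tJ}{J+\Gamma(\kappa)-t^{\kappa-1}} .
\]
At $(\kappa,t)=(3/5,1.8)$, we get $J\ge0.0988$ and $0<\Gamma(\kappa)-t^{\kappa-1}\le0.699$, so $j\ge0.22$. By \eqref{eq:j}, this holds on the whole range.

Next we bound $\sigma$. Since $v=s\coth s-s$,
\[
v\ge1-s+\frac{s^2}3-\frac{s^4}{45}\ge1-s+0.3s^2,\qquad
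1-v(t+v)=1-\frac{s^2}{\sinh^2s}\ge\frac{s^2}{3+s^2}\ge\frac{s^2}3\Big(1-\frac s4\Big).
\]
Let $\sigma_0:=1-s/2+s^2/7$. The first bound on $v$ gives
\[
\sigma_0(v-\sigma_0)-s\,\partial_s\sigma_0\ge\tfrac{13}{84}s^2-\tfrac16s^3\ge0 .
\]
This means that $t\partial_t(u/\sigma_0)\ge u=t\partial_ty$. So $u/\sigma_0\ge y$, that is $\sigma\ge\sigma_0$.

As $4\sigma_0\ge2.2\ge t+v$, the expression $\Theta$ increases with $\sigma$ on $[\sigma_0,+\infty[$. With $d:=1-\sigma_0\ge0$, we conclude that
\begin{align*}
\Theta&\ge(t+v-4.22)\,d+2d^2+2\big(1-v(t+v)\big)+0.22(1+v)\\
&\ge0.44-1.83s+2.19s^2-0.45s^3 .
\end{align*}
This cubic is convex on $[0,0.9]$, and its tangent at $s=1/2$ is $0.005+0.0225s>0$.
\end{proof}

\subsection{Proof of (c) and (d) in Proposition~\ref{prop:coef}}

\begin{proof}[Proof of (c)]
By \eqref{eq:ratio}, we may assume $\kappa\ge3/5$. Borell's inequality \cite{borell} states that if $F$ is log-concave and integrable on $]0,+\infty[$, then $r\mapsto\Gamma(r)^{-1}\int_0^\infty x^{r-1}F(x)\dd x$ is log-concave on $]0,+\infty[$. By Lemma~\ref{lem:Phi}, it applies to $F(x)=e^{-\Phi(\sqrt x)}$. With \eqref{eq:moments}, we see that
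\[
\rho_n/\rho_n^*\text{ is nonincreasing in }n\ge1,\qquad\text{where }\rho_n^*:=\frac{\Gamma((n+1)/2)}{(n+1)\Gamma(n/2)} .
\]
We have $\rho_1^*=\rho_3^*=\frac3\pi\rho_2^*$. Watson's inequality \cite{watson} reads $\Gamma((n+1)/2)^2\ge(n/2-1/4)\Gamma(n/2)^2$. For $n\ge2$, it gives
\[
\frac{\rho^*_{n+1}}{\rho_n^*}\le\frac{n(n+1)}{(n+2)(n-1/2)}\le1 .
\]
Hence $\rho_n\le\frac\pi3\rho_1$ for all $n\ge1$, and $\rho_{n+i}\le\rho_i$ for $n\ge2$ and $i\ge1$. The second property gives $a_1a_{n+k}\le\rho_na_na_k$ for $n\ge2$, while $a_1a_{1+k}=\rho_ka_1a_k$. It remains to check that $\frac\pi3\rho_1\le0.46$. By \eqref{eq:ratio} and the value of $b_1(1-)$, it suffices to show that $2b_2(1-)\le0.66$.

By \eqref{eq:rep}, $2b_2(1-)=\E(-\Lambda'(Z))$, where $Z$ is the sum of two independent copies of $UU'$. The first four moments of $Z$ are $\frac12,\frac{25}{72},\frac7{24},\frac{1507}{5400}$. The function $-\Lambda'$ is completely monotone, so its fifth derivative is negative. On $\mathbb R_+$, it therefore lies below its Hermite interpolation polynomial at the nodes $0,\frac12,\frac12,1,1$. Up to $10^{-4}$, the Newton coefficients of this polynomial are
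\[
1.5,\qquad-1.8945,\qquad1.9613,\qquad-1.2652,\qquad0.7843 .
\]
The corresponding Newton basis polynomials, evaluated at $Z$, have means $1,\frac12,\frac7{72},\frac5{72},\frac{103}{21600}$. Thus $2b_2(1-)<0.6596$.
\end{proof}

\begin{proof}[Proof of (d)]
We fix $\kappa\ge3/5$ and let $B>0$ vary. Set $\mathcal R(B):=\sum_{n\ge1}a_nB^n$. We extend $\bar n$ and $k:=A-2$ to all $B$ by $\bar n=B\mathcal R'/\mathcal R$ and $k=B\mathcal R''/\mathcal R'$. By \eqref{eq:moments}, $\mathcal R'(B)=\int_0^\infty e^{By-\Phi(y)}\dd y$.

Let $Y$ have a density proportional to $e^{By-\Phi(y)}$, so that $k=B\,\E Y$. This density vanishes at $0$ and $+\infty$, and integration by parts gives $\E\Phi'(Y)=B$ and $\mathrm{Cov}(Y,\Phi'(Y))=1$. The function $\Phi'(y)-By/\E Y$ is thus centered. By Lemma~\ref{lem:Phi}, it changes sign at most once, from negative to positive. Its covariance with $Y$ is therefore nonnegative, which means that $B\Var Y\le\E Y$.

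With a dot denoting $B\partial_B$, we obtain
\[
\dot k=k+B^2\Var Y\le2k,\qquad\dot{\bar n}=\bar n(1+k-\bar n).
\]
Then $\Omega:=k-(\bar n+2-3/\bar n)$ satisfies
\[
\dot\Omega\le\Big(2-\bar n-\frac3{\bar n}\Big)\Omega-\frac{(\bar n-1)(\bar n-3)^2}{\bar n^2}.
\]
As $\bar n\ge1$, we have $\dot\Omega<0$ whenever $\Omega>0$. Since $\Omega\to0$ as $B\to0$, it follows that $\Omega\le0$ for every $B$.
\end{proof}

\subsection{Asymptotics of $\Xi$}\label{app:asymp}

As $\kappa\to0$, we have $h=1-\zeta(2)\kappa^2+O(\kappa^3)$ and $1<\Xi\le1/h$, so $\Xi\to1$. Dividing \eqref{eq:Xi} by $\Xi$, and using Proposition~\ref{prop:coef}(c) for the remainder,
\[
1/\Xi=h+\kappa^2\Xi\,a_1+O(\kappa^3)=1-\frac{\pi^2}{12}\kappa^2+o(\kappa^2).
\]

As $\kappa\to1$, $\Psi(B,\kappa)\to0$ for every fixed $B$, so $B=\kappa\Xi(\kappa)\to+\infty$. By \eqref{eq:rep}, Equation~\eqref{eq:Xi} reads $G=B\,\E(e^{B\Ein(T)}/T)$, where $T$ is a mixture of the variables $\Gamma_k+U\mathcal E$ for $\kappa\le k\le1$. Stochastically, $T$ lies between $U\mathcal E$ and $\Gamma_2$. Since $\log t\le\Ein(t)\le1+\log\max(t,1)$, we get for $B\ge1$
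\[
\Gamma(B)\le G\le Be^B\big(b_0+\Gamma(B+1)\big).
\]
So $\log G\sim B\log B$, and $\Xi\sim B\sim\log G/\log\log G$. This completes the proof of Theorem~\ref{th:Xi}.

\end{document}
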